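\documentclass[11pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wh}{\widehat}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Central Limit Theorems for Direct Effects under\\ Arbitrary Interference in High-Degree Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that standard estimators of direct treatment effects are asymptotically normal in a single network of $n$ units whose degrees can be almost as large as $n$. Each outcome may be any bounded function of the treatments in its neighborhood. Suppose that, for some fixed $s$, any $s$ units have a bounded number of common neighbors, as in polynomially sparse graphon models. Then the Horvitz--Thompson estimator is asymptotically normal for all such outcomes with nondegenerate variance \emph{if and only if} the maximum degree is $o(n)$. Earlier theorems for unrestricted interference stop at or before degree $\sqrt n$. We give a rate of convergence that holds for every network, extend the result to matching on features of neighborhood graphs, and construct confidence intervals.
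\end{abstract}

\section{INTRODUCTION}

When the units of a randomized experiment are connected, the outcome of one unit can depend on the treatments of others. \citet{awan2020} argue that this dependence can be intricate: it matters which neighbors are treated and how they are linked, and not only how many are treated. They estimate direct effects by matching units on subgraph counts in their labeled neighborhood graphs. Their theory concerns many independent graphs of a fixed size, and they leave open what happens when the graph itself grows.

The same obstacle arises for every estimator in this setting. Normal approximations under unrestricted interference rely on most pairs of outcomes being independent. Once degrees are well above $\sqrt n$, a typical pair of units has many common neighbors, and this independence is lost. The known theorems for that regime ask outcomes to be linear, smooth, or otherwise insensitive to individual treatments.

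In this paper, we show that no such condition on outcomes is needed if neighborhoods do not overlap too much. We make three contributions.
First, \emph{we find the exact degree threshold for asymptotic normality}: in every sequence of networks with bounded overlap, it is $o(n)$. This follows from a finite-sample bound that also allows the overlap to grow.
Second, \emph{we prove a central limit theorem for matching on neighborhood features in one large network}. The features need not describe the interference correctly.
Third, \emph{we give confidence intervals} that are valid in the same regime, and asymptotically exact when direct effects are constant.

Section \ref{sec:method} states the assumptions and results. Section \ref{sec:examples} shows what fails without the assumptions, and Section \ref{sec:app} applies the results to random networks. Proofs are in the appendix.

\subsection{Related Work}
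Three lines of work are closest to ours.

First, there are results for general outcome functions in networks of low degree. \citet{savje2021} prove consistency when most pairs of outcomes are affected by no common treatment. \citet{chin2018} proves asymptotic normality when each outcome is dependent with $o(n^{1/4})$ others, and the criterion of \citet{janson1988} raises this to $n^{1/2-\epsilon}$. \citet{ogburn2024} work in a structural model with maximum degree $o(\sqrt n)$. \citet{leung2022} allows long-range interference but limits the growth of neighborhoods. \citet{yu2026} allow growing degrees, provided that a vanishing fraction of pairs lie within distance two. To our knowledge, no earlier theorem covers unrestricted outcomes when almost all pairs share a neighbor.

Second, there are results for networks of high degree under an outcome model. \citet{li2022} treat graphon networks in which outcomes are smooth functions of the fraction of treated neighbors. \citet{park2026} extend this to deterministic convergent networks, and review further results under restrictions on influence. \citet{lu2024} treat outcomes that are linear in the treatments. The first two papers cover fully dense graphs, and cover the expected direct effect without additivity. Section \ref{sec:examples} shows that neither is possible for unrestricted outcomes.

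Finally, our proof uses classical tools: the martingale bound of \citet{heyde1970}, hypercontractivity \citep{odonnell2014}, a maximal-function argument of the kind in \citet{garsia1973}, contraction estimates in the spirit of \citet{dejong1990}, and the double counting of \citet{kst1954}. The new ingredient is a variance bound for quadratic forms in the unit-level errors (Proposition \ref{prop:key}).

\section{METHODOLOGY}\label{sec:method}

\subsection{Problem Statement}
There are $n\ge3$ units with fixed potential outcomes $Y_i(\bt)=Y_i(t_i,\bt_{-i})$, $\bt\in\{0,1\}^n$. The realized assignment is $\bT$, and $Y_i=Y_i(\bT)$.

\textbf{A0: Bernoulli Assignment.} The $T_i$ are independent, with $\Pr(T_i=1)=p$ for a fixed $p\in(0,1)$.

\textbf{A1: Bounded Outcomes.} $|Y_i(\bt)|\le B$ for all $i$ and $\bt$, where $B$ does not depend on $n$.

\textbf{A2: Neighborhood Interference.} $Y_i(\bt)$ depends only on the treatments in a set $N_i$ that contains $i$.

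Assumptions A0--A2 hold throughout. Our target is the average direct effect at the realized assignment \citep{savje2021},
\[
\tau(\bT)=\frac1n\sum_{i=1}^n\tau_i(\bT),\qquad \tau_i(\bT)=Y_i(1,\bT_{-i})-Y_i(0,\bT_{-i}).
\]
We call the outcomes \emph{additive} if $Y_i(\bt)=t_i\tau_i+f_i(\bt_{-i})$, as assumed by \citet{awan2020} following \citet{sussman2017}. In that case $\tau(\bT)$ is not random and equals their Average Direct Effect (ADE). We do not need their assumption that isomorphic neighborhoods produce equal interference.

\subsection{Framework}
Let $I_j=\{i:j\in N_i\}$ be the set of units \emph{exposed} to $j$. Fix an integer $s\ge1$ and define the \emph{degree} and the \emph{overlap} of the network by
\[
\Delta=\max_j|I_j|,\qquad m=\max\Big\{s,\ \max_{|S|=s}\Big|\bigcap_{j\in S}I_j\Big|\Big\}.
\]
In an undirected graph, $\Delta$ is the maximum degree plus one, and $m$ is within $s$ of the largest number of common neighbors of $s$ units. Directed networks are allowed, with no separate bound on $|N_i|$. Our bounds involve the degree through
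\[
\lambda=\begin{cases}\min\{\Delta(\log n)^{2s},\ \Delta+n^{1-1/(4s+4)}\}&\text{if } m\le\sqrt n,\\ \Delta(\log n)^{2s}&\text{otherwise.}\end{cases}
\]

Call $\xi_1,\dots,\xi_n$ \emph{admissible} if each $\xi_i$ is a function of the treatments in $N_i$, is bounded by a constant depending only on $(p,B)$, and satisfies $\E[\xi_i\mid\bT_{-i}]=0$. The errors of the Horvitz--Thompson estimator are of this kind. Put
\[
w_i=\frac{T_i-p}{p(1-p)},\qquad \wh\tau_{HT}=\frac1n\sum_iw_iY_i,\qquad Y_i^*=(1-p)Y_i(1,\bT_{-i})+pY_i(0,\bT_{-i}).
\]
Checking the two values of $T_i$ gives
\begin{equation}\label{eq:id}
w_iY_i=\tau_i(\bT)+w_iY_i^*.
\end{equation}
Hence $n(\wh\tau_{HT}-\tau(\bT))$ is the sum of the admissible variables $\xi_i=w_iY_i^*$.

\subsection{Asymptotic Normality}
\begin{theorem}\label{thm:main}
Let $\xi_1,\dots,\xi_n$ be admissible, $F=\sum_i\xi_i$ and $\sigma^2=\Var F>0$. There is a constant $C=C(s,p,B)$ such that
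\[
\sup_x\big|\Pr(F\le\sigma x)-\Phi(x)\big|\le C\left(\frac{m^2\lambda n}{\sigma^4}\right)^{1/5},
\]
where $\Phi$ is the standard normal distribution function. In particular, this holds for $F=n(\wh\tau_{HT}-\tau(\bT))$.
\end{theorem}

We always have $\sigma^2\le Cmn$ (Lemma \ref{lem:var}). For the Horvitz--Thompson estimator, the linear terms of $F$ give $\sigma^2\ge\sum_i(\E Y_i^*)^2/\{p(1-p)\}$. So with bounded overlap $\sigma^2$ is typically of order $n$, and the estimator converges at the root-$n$ rate. In that case the theorem is sharp for every network sequence.

\begin{theorem}\label{thm:iff}
Consider a sequence of networks with $m=O(1)$ for some fixed $s$, and let $\sigma^2=\Var\{n(\wh\tau_{HT}-\tau(\bT))\}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Delta=o(n)$.
\item[(ii)] For all outcomes satisfying A1--A2 and $\liminf\sigma^2/n>0$, we have $n(\wh\tau_{HT}-\tau(\bT))/\sigma\to N(0,1)$ in distribution.
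\end{enumerate}
If (i) fails, then (ii) fails for additive outcomes.
\end{theorem}

No pair of outcomes has to be independent, and changing one treatment may change all $\Delta$ exposed outcomes by a constant amount.

To prove Theorem \ref{thm:main}, we reveal the treatments one at a time and show that the quadratic variation of the resulting martingale concentrates. That variation is a sum over pairs of units, and we expand it in products of treatments. A product of many treatments is seen by few units, because the overlap is small. A product of few treatments can be seen by many units, and it arises in one of two ways. Two long products may nearly cancel, which again requires overlap. Otherwise both factors are short, and we use the fact that every term of $\xi_i$ contains $T_i$ itself.

\subsection{Matching on Neighborhood Features}
Let $H_i\in\{1,\dots,J\}$ be a label that depends on the treatments in $N_i\setminus\{i\}$. For example, $H_i$ may record binned counts of labeled subgraphs together with baseline covariates. The labeling rule is fixed in advance, or is learned from independent data.

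Let $n_h$ be the number of units with label $h$. Let $\bar Y_{ha}$ be the mean outcome of those with treatment $a$, set to zero if there are none. Group $h$ is \emph{matched} if it contains both treatments. The matching estimator is
\[
\wh\tau_M=\frac{\sum_{h\text{ matched}}n_h(\bar Y_{h1}-\bar Y_{h0})}{\sum_{h\text{ matched}}n_h},
\]
with $0/0=0$. For $J=1$ it is the difference in means. Its population counterparts are
\[
\mu_{ha}=\frac{\sum_i\E\big[Y_i\,\ind\{H_i=h,T_i=a\}\big]}{\sum_i\Pr(H_i=h,T_i=a)},\qquad c_h=(1-p)\mu_{h1}+p\mu_{h0},
\]
where labels that never occur are discarded.

\begin{proposition}\label{prop:match}
Let $\sigma_M^2=\Var\sum_iw_i(Y_i^*-c_{H_i})$, and suppose that
\begin{equation}\label{eq:cond}
J^4m^2\lambda n/\sigma_M^4\to0.
\end{equation}
Then $n(\wh\tau_M-\tau(\bT))/\sigma_M\to N(0,1)$ in distribution.
\end{proposition}

The formula for $\sigma_M^2$ shows what matching achieves. Adding the same function of $H_i$ to every outcome $Y_i$ leaves $Y_i^*-c_{H_i}$ unchanged. So interference that is captured by the label drops out of the variance. Interference that is missed affects the variance, but not the centering or the shape of the limit.

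\subsection{Confidence Intervals}
Let $\wh c_h=(1-p)\bar Y_{h1}+p\bar Y_{h0}$ and $\wh\psi_i=w_i(Y_i-\wh c_{H_i})$. Let $M$ be the matrix with entries $M_{ij}=\ind\{i\in N_j\text{ and }j\in N_i\}$. Define
\[
\wh V_0=m\sum_i\wh\psi_i^2,\qquad \wh V=\sum_{i,j}M_{ij}(\wh\psi_i-\wh\tau_M)(\wh\psi_j-\wh\tau_M).
\]
The first is an inflated variance estimator in the style of \citet{savje2021}. The second is a network HAC estimator \citep[see][]{leung2022} that uses only adjacent pairs.

\begin{proposition}\label{prop:ci}
Assume \eqref{eq:cond}.
\begin{enumerate}
\item[(a)] $\wh V_0\ge\sigma_M^2(1-o_p(1))$.
\item[(b)] Suppose that the outcomes are additive, and let $d_i=\tau_i-n^{-1}\sum_j\tau_j$. If $|Md|^2=O(\Delta n)$, then
$\wh V=\sigma_M^2+d^\top Md+o_p(\sigma_M^2)$.
\end{enumerate}
\end{proposition}

Thus $\wh\tau_M\pm\Phi^{-1}(1-\alpha/2)\,\wh V_0^{1/2}/n$ has asymptotic coverage at least $1-\alpha$, and it has length $O(n^{-1/2})$ when $m$ is bounded. Replacing $\wh V_0$ by $\wh V$ gives asymptotically exact coverage when direct effects are constant. If the $\tau_i$ are independent draws from one bounded distribution, then $|Md|^2=O_p(\Delta n)$ and $d^\top Md=|d|^2+O_p(\sqrt{\Delta n})$. In that case $\wh V$ is conservative in the same way as Neyman's variance estimator.

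\section{EXAMPLES}\label{sec:examples}
Two examples show that the overlap condition and the choice of target cannot be dropped. In both, $p=1/2$, $s=2$ and $z_i=2T_i-1$, so that $w_i=2z_i$.

\subsection{Example 1: Large Overlap}
Let $1\le b\le\sqrt{n/2}$ and $k=\lfloor n/(2b^2)\rfloor$. Take $k$ disjoint cliques of size $b$, join all their members to a hub $o$, and leave the remaining units isolated. Set $Y_i=(1+T_o)\prod_{j\in K\setminus\{i\}}z_j$ for $i$ in a clique $K$, and $Y_i=1$ otherwise. These outcomes are additive with zero direct effect, and
\[
n\wh\tau_{HT}=2b(1+T_o)\sum_K\prod_{j\in K}z_j+2\sum_{i\text{ in no clique}}z_i .
\]
Here $\sigma^2\asymp n$, $m\le b+1$ and $\Delta\asymp n/b$. Divide by $\sqrt n$ and pass to a subsequence. The first term tends to a nontrivial normal scale mixture if $k\to\infty$, and to a bounded nonconstant variable if $k$ is bounded. The second tends to an independent normal. By Cram\'er's decomposition theorem, the sum is not normal.

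So normality can fail as soon as $m\Delta\asymp n$. Taking $b\asymp\sqrt n$ shows that degree $\sqrt n$ cannot be reached without some restriction on the network.

\subsection{Example 2: The Expected Effect without Additivity}
Join $\lfloor\sqrt n\rfloor$ leaves to a hub $o$, and leave the remaining units isolated. Set $Y_i=T_iT_o$ on the leaves and $Y_i=1$ otherwise. Then $m=2$, and Theorem \ref{thm:main} applies. However, $\sqrt n(\tau(\bT)-\E\tau(\bT))\to T_o-1/2$. Hence $\sqrt n(\wh\tau_{HT}-\E\tau(\bT))$ tends to a normal variable plus an independent two-point variable. Without additivity, normality around the \emph{expected} direct effect therefore fails at degree $\sqrt n$.

\section{APPLICATION}\label{sec:app}
Consider an undirected network whose edges are independent, possibly given latent positions, with probabilities at most $C_0n^{-\gamma}$ for some $\gamma\in(0,1)$. This includes Erd\H{o}s--R\'enyi graphs and bounded graphons at any polynomial sparsity.

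Take $s>1/\gamma$. The probability that some $s$ units have $k$ common neighbors is at most $n^{s+k}(C_0n^{-\gamma})^{sk}$, which tends to zero for any fixed $k>s/(s\gamma-1)$. So with probability tending to one, $m=O(1)$ and, by a Chernoff bound, $\Delta=O(n^{1-\gamma})$.

Fix any such realization of the network. Theorem \ref{thm:main} gives
\[
\sup_x\Big|\Pr\big(n(\wh\tau_{HT}-\tau(\bT))\le\sigma x\big)-\Phi(x)\Big|=O\big(n^{-\gamma/5}(\log n)^{2s/5}\big),
\]
uniformly over outcomes satisfying A1--A2 and $\sigma^2\ge cn$. The outcomes may be chosen after the network is drawn. They may involve thresholds, parities, or any bounded function of the labeled neighborhood graph. If $\sigma_M^2\ge cn$, Propositions \ref{prop:match} and \ref{prop:ci} hold with up to $n^{\gamma/4-\epsilon}$ labels. When $\gamma<1/2$ and edge probabilities are of order $n^{-\gamma}$, every pair of units has a common neighbor with high probability, so dependency graphs give no information.

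\section{DISCUSSION}
Normal inference on direct effects does not require nearly independent outcomes or a model of interference. In networks with bounded overlap, it requires exactly that no treatment reach a positive fraction of the sample.

Three questions remain. Our design is Bernoulli, and we do not cover the fixed number of treated units or the iterative dropping of features used by \citet{awan2020}. When $\sigma^2\asymp n$ and the overlap grows, we prove normality for $m^2\lambda=o(n)$, while Example 1 gives failure only at $m\Delta\asymp n$. Finally, we do not know whether bounded overlap can be weakened to bounded clique size.

\clearpage
\part*{Appendix}
\appendix
\section{Proofs from the Paper}

\subsection{Setup and Notation}
We write $\lesssim$ for an inequality up to a constant depending only on $(s,p,B)$. The $L^q$ norm is $\|\cdot\|_q$, with $\|\cdot\|=\|\cdot\|_2$, and $|\cdot|$ is the Euclidean norm of a vector.

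Let $\phi_j=(T_j-p)/\sqrt{p(1-p)}$ and $\phi_A=\prod_{j\in A}\phi_j$. The $\phi_A$ form an orthonormal basis, and we write $u=\sum_A\wh u(A)\phi_A$. We have $\phi_j^2=1+\kappa\phi_j$ with $\kappa=(1-2p)/\sqrt{p(1-p)}$. If $\xi_i$ is admissible, then
\begin{equation}\label{eq:support}
\wh\xi_i(A)\ne0\quad\Longrightarrow\quad i\in A\subseteq N_i .
\end{equation}
Let $\F_t$ be generated by $T_1,\dots,T_t$. Define the $\F_{t-1}$-measurable variable $\theta_t(u)$ by
\[
\E[u\mid\F_t]-\E[u\mid\F_{t-1}]=\theta_t(u)\phi_t .
\]
Then $\theta_t(\phi_A)=\phi_{A\setminus\{t\}}$ if $t=\max A$, and $\theta_t(\phi_A)=0$ otherwise. In particular, $\sum_t\|\theta_t(u)\|^2=\Var u$, and $\theta_t(u)=0$ if $u$ does not depend on $T_t$.

We use two published results.

\textbf{Hypercontractivity} \citep[Theorem 10.21]{odonnell2014}. If $\wh u(A)=0$ whenever $|A|>k$, then for $q>2$,
\begin{equation}\label{eq:hyper}
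\|u\|_q\le\big(q/\min\{p,1-p\}\big)^{k/2}\|u\|_2 .
\end{equation}

\textbf{Martingale normal approximation} \citep{heyde1970,haeusler1988}. Let $X_t$ be martingale differences with $\sum_t\E X_t^2=\sigma^2$, and let $V=\sum_t\E[X_t^2\mid\F_{t-1}]$. For an absolute constant $C$,
\begin{equation}\label{eq:HB}
\sup_x\Big|\Pr\Big(\sum_tX_t\le\sigma x\Big)-\Phi(x)\Big|\le C\left(\frac{\sum_t\E X_t^4+\Var V}{\sigma^4}\right)^{1/5}.
\end{equation}

\begin{lemma}\label{lem:var}
If each $g_i$ is a function of the treatments in $N_i$, then $\Var\sum_ig_i\le\Delta\sum_i\Var g_i$. If each $g_i$ also satisfies \eqref{eq:support}, then $\|\sum_ig_i\|^2\le m\sum_i\|g_i\|^2$.
\end{lemma}
\begin{proof}
A nonempty set $A$ lies in at most $\Delta$ of the $N_i$. The number of $i$ with $i\in A\subseteq N_i$ is less than $s$ if $|A|<s$, and is at most $m$ otherwise. Apply Cauchy--Schwarz to each coefficient $\sum_i\wh g_i(A)$ and sum over $A$.
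\end{proof}

\begin{lemma}\label{lem:bmo}
If $u$ is a function of the treatments in $N_i$, then for every $v$,
\[
\Big\|\sum_t|\theta_t(u)\theta_t(v)|\Big\|^2\le4\|u\|_\infty^2\sum_{t\in N_i}\|\theta_t(v)\|^2 .
\]
\end{lemma}
\begin{proof}
Put $x_t=|\theta_t(u)|$, $y_t=|\theta_t(v)|\,\ind\{t\in N_i\}$ and $X=\sum_tx_ty_t$. Let $X_t^*=\max_{0\le r\le t}\E[X\mid\F_r]$ and $X_{-1}^*=0$. Since $x_ty_t$ is $\F_{t-1}$-measurable,
\[
\E X^2=\E\sum_tx_ty_t\,\E[X\mid\F_{t-1}]\le\Big(\E\sum_ty_t^2\Big)^{1/2}\Big(\E\sum_tx_t^2(X_{t-1}^*)^2\Big)^{1/2}.
\]
Also $\E[\sum_{t\ge r}x_t^2\mid\F_{r-1}]=\Var(u\mid\F_{r-1})\le\|u\|_\infty^2$. Summation by parts and Doob's inequality give
\[
\E\sum_tx_t^2(X_{t-1}^*)^2=\E\sum_r\big\{(X_{r-1}^*)^2-(X_{r-2}^*)^2\big\}\sum_{t\ge r}x_t^2\le4\|u\|_\infty^2\,\E X^2 .
\]
Combining the two displays proves the lemma.
\end{proof}

\subsection{Concentration of Quadratic Forms}
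We treat two families of bilinear maps together:
\[
\text{(Q)}\quad\beta_{ij}(u,v)=\sum_t\varepsilon_t\,\theta_t(u)\theta_t(v),\qquad\qquad\text{(W)}\quad\beta_{ij}(u,v)=M_{ij}\,uv .
\]
In (Q), the $\varepsilon_t\in[-1,1]$ are arbitrary constants.

\begin{proposition}\label{prop:key}
If $\xi_1,\dots,\xi_n$ are admissible, then in both cases $Z=\sum_{i,j}\beta_{ij}(\xi_i,\xi_j)$ satisfies $\Var Z\lesssim m^2\lambda n$.
\end{proposition}

\begin{proof}
Write $\Gamma_{ij}=\beta_{ij}(\xi_i,\xi_j)=\Gamma_{ji}$ and $u_i=\sum_j\Gamma_{ij}$. The variable $\Gamma_{ij}$ depends only on the treatments in $N_i\cup N_j$. We use three further properties.

\begin{enumerate}
\item[(P1)] $\|\beta_{ij}(u,v)\|_1\le\|u\|\,\|v\|$ and $\|\beta_{ij}(u,v)\|\le2\|u\|_\infty\|v\|$.

These follow from Cauchy--Schwarz and the proof of Lemma \ref{lem:bmo}.

\item[(P2)] The coefficient of $\phi_S$ in $\beta_{ij}(\phi_A,\phi_{A'})$ is at most $(1+|\kappa|)^{|S|}$ in absolute value. It vanishes unless
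\begin{equation}\label{eq:contribute}
A\triangle A'\subseteq S\subseteq A\cup A',\qquad\text{and either } A\cap A'\ne\emptyset\text{ or }M_{ij}=1 .
\end{equation}
Indeed, $\phi_A\phi_{A'}=\phi_{A\triangle A'}\prod_{j\in A\cap A'}(1+\kappa\phi_j)$, and in case (Q) only pairs with $\max A=\max A'$ contribute.

\item[(P3)] $\sum_i\|u_i\|^2\lesssim m\Delta n$ and $\sum_{i,j}\|\Gamma_{ij}\|^2\lesssim\Delta n$.

In case (W), each row of $M$ has at most $\Delta$ nonzero entries, and Lemma \ref{lem:var} gives $\|u_i\|^2\lesssim m\Delta$. In case (Q), summing Lemma \ref{lem:bmo} over $i$ gives $\sum_i\|\beta_{ij}(\xi_i,v)\|^2\lesssim\Delta\Var v$. Apply this with $v=\sum_j\xi_j$, and with $v=\xi_j$ for each $j$.
\end{enumerate}

We must bound $\sum_{S\ne\emptyset}\wh Z(S)^2$. Say that a set $\mathcal C$ of units \emph{covers} $S$ if every pair $(i,j)$ with $S\subseteq N_i\cup N_j$ has a member in $\mathcal C$. In that case, inclusion--exclusion gives
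\begin{equation}\label{eq:cover}
\wh Z(S)=2\sum_{i\in\mathcal C}\wh u_i(S)-\sum_{i,j\in\mathcal C}\wh\Gamma_{ij}(S).
\end{equation}
Set $D=2s-1$ and $L=D+s-1$.

\medskip\noindent\textbf{Step 1: Large sets.}
Suppose that $|S|\ge D$. Fix $D$ elements of $S$, and let $\mathcal C$ consist of the units exposed to at least $s$ of them. Then $\mathcal C$ covers $S$, and $|\mathcal C|\le\binom Dsm$. By \eqref{eq:cover}, Cauchy--Schwarz and (P3),
\[
\sum_{|S|\ge D}\wh Z(S)^2\lesssim m\sum_i\|u_i\|^2+m^2\sum_{i,j}\|\Gamma_{ij}\|^2\lesssim m^2\Delta n .
\]

\medskip\noindent\textbf{Step 2: A decomposition for small sets.}
From now on, $1\le|S|<D$. Let $l=l(S)$ be an element of $S$ with the smallest $|I_l|$. The set $I_l$ covers $S$.

Let $R_j$ be the orthogonal projection onto the span of the $\phi_A$ with $|A|\ge L$ and $|A\setminus N_j|<D$. If $R_j$ retains $A$, then $N_j$ contains at least $s$ of any $L$ given elements of $A$. So at most $\binom Lsm$ of the $R_j$ retain $A$, and
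\begin{equation}\label{eq:R}
\sum_j\|R_j\xi_i\|^2\lesssim m\qquad\text{for each }i .
\end{equation}
Define
\[
v_i=\sum_j\beta_{ij}(\xi_i,R_i\xi_j),\qquad G_{ij}=\beta_{ij}(R_j\xi_i,R_i\xi_j).
\]
Consider sets $A\subseteq N_i$ and $A'\subseteq N_j$ that satisfy \eqref{eq:contribute}. Then $A\setminus N_j\subseteq S$ and $A'\setminus N_i\subseteq S$. So $R_j$ can discard $A$ only if $|A|<L$, and $R_i$ can discard $A'$ only if $|A'|<L$. In either event, both sets have fewer than $L+D$ elements.

Put $a_i(A)=|\wh\xi_i(A)|\,\ind\{|A|<L+D\}$. We conclude from \eqref{eq:cover} and (P2) that
\begin{equation}\label{eq:three}
|\wh Z(S)|\lesssim\Big|\sum_{i\in I_l}\wh v_i(S)\Big|+\Big|\sum_{i,j\in I_l}\wh G_{ij}(S)\Big|+E(S),
\end{equation}
where $E(S)$ is the sum of $a_i(A)a_j(A')$ over all $(i,j,A,A')$ satisfying \eqref{eq:contribute}.

The first term is easy. By (P1), Lemma \ref{lem:var} applied to the functions $R_i\xi_j$, and \eqref{eq:R},
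\[
\sum_i\|v_i\|^2\lesssim m\sum_{i,j}\|R_i\xi_j\|^2\lesssim m^2n .
\]
Since $|I_l|\le\Delta$, the squares of the first term in \eqref{eq:three} sum to $O(m^2\Delta n)$.

\medskip\noindent\textbf{Step 3: Long products that nearly cancel.}
Let $x_{ij}=\|R_j\xi_i\|\,\|R_i\xi_j\|+1/n$. By \eqref{eq:R} and $2xy\le x^2+y^2$,
\begin{equation}\label{eq:x}
\sum_{i,j\in I}x_{ij}\lesssim m|I|\qquad\text{for every set $I$ of units.}
\end{equation}
By (P1), $\|G_{ij}\|_1\le x_{ij}$. We claim that
\begin{equation}\label{eq:level}
\sum_{|S|<D}\wh G_{ij}(S)^2\lesssim(\log n)^{2s}x_{ij}^2 .
\end{equation}
For a fixed set $K$ disjoint from $N_j$, the projection onto the $\phi_A$ with $A\setminus N_j=K$ has $L^\infty$ operator norm at most $2^{|K|}$. This is because it is a composition of conditional expectations and of $|K|$ operators $u\mapsto u-\E[u\mid\bT_{-k}]$. Summing over $|K|<D$ and removing the terms with $|A|<L$ gives $\|R_j\xi_i\|_\infty\lesssim n^L$. Hence $\|G_{ij}\|\lesssim n^L$ by (P1).

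Take $q=2+\log n$ and $q'=q/(q-1)$. Since $x_{ij}\ge1/n$, interpolation gives
\[
\|G_{ij}\|_{q'}\le\|G_{ij}\|_1^{1-2/q}\|G_{ij}\|_2^{2/q}\lesssim x_{ij}.
\]
Let $g=\sum_{|S|<D}\wh G_{ij}(S)\phi_S$. By H\"older's inequality and \eqref{eq:hyper}, $\|g\|^2=\E[G_{ij}g]\lesssim x_{ij}\,q^{D/2}\|g\|$. This proves \eqref{eq:level}.

Cauchy--Schwarz and \eqref{eq:x} now give
\begin{equation}\label{eq:cs}
\Big(\sum_{i,j\in I_l}\wh G_{ij}(S)\Big)^2\lesssim m|I_l|\sum_{i,j}\frac{\wh G_{ij}(S)^2}{x_{ij}} .
\end{equation}
By \eqref{eq:level} and \eqref{eq:x}, the sum of \eqref{eq:cs} over $S$ is $O(m^2\Delta n(\log n)^{2s})$.

Next we obtain the second bound in the definition of $\lambda$. Assume that $m\le\sqrt n$. We may take $n$ large, since otherwise the logarithm is bounded. Put
\[
c=\frac1{4s+4},\qquad \Delta_0=\frac{n^{1-c}}{(\log n)^{2s}},\qquad b=\Big\lceil\frac{2sn}{\Delta_0}\Big\rceil,\qquad \mathcal B=\{j:|I_j|>\Delta_0\}.
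\]
Then $|\mathcal B|<b$. Otherwise, choose $b$ elements of $\mathcal B$, which account for more than $2sn$ exposures. Units exposed to fewer than $s$ of them account for at most $sn$ exposures. There are at most $mb^s$ other units, and they account for at most $mb^{s+1}=o(n)$ exposures. This is a contradiction.

It follows that the set $\mathcal E$ of units exposed to at least $s$ elements of $\mathcal B$ has size at most $mb^s\le n^{3/4}$. We split the sum of \eqref{eq:cs} into three parts.
\begin{itemize}
\item If $S\not\subseteq\mathcal B$, then $|I_l|\le\Delta_0$. These sets contribute $O(m^2\Delta_0n(\log n)^{2s})=O(m^2n^{2-c})$.
\item If $i,j\notin\mathcal E$, then fewer than $2^{2s}$ sets $S\subseteq\mathcal B$ lie in $N_i\cup N_j$. Each has $|\wh G_{ij}(S)|\lesssim\|G_{ij}\|_1\le x_{ij}$. These terms contribute $O(m\Delta\sum_{i,j}x_{ij})=O(m^2\Delta n)$.
\item For the remaining pairs, \eqref{eq:R} and Cauchy--Schwarz give $\sum_{i\in\mathcal E}\sum_jx_{ij}\lesssim m\sqrt{|\mathcal E|n}\le mn^{7/8}$. By \eqref{eq:level}, these pairs also contribute $O(m^2\Delta n)$.
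\end{itemize}
So the squares of the second term in \eqref{eq:three} sum to $O(m^2\lambda n)$.

\medskip\noindent\textbf{Step 4: Short products.}
Let $a(A)=\sum_ia_i(A)$. By \eqref{eq:support}, this sum has fewer than $L+D$ nonzero terms. Therefore
\begin{equation}\label{eq:a}
\sum_Aa(A)^2\lesssim n,\qquad\sum_{A\ni j}a(A)^2\lesssim\Delta\quad\text{for each }j .
\end{equation}
Let $\Theta$ be the matrix with rows and columns indexed by nonempty sets, and with entries $\Theta_{PK}=a(P\cup K)\,\ind\{P\cap K=\emptyset\}$. Each relevant set has a bounded number of splits, so the Frobenius norm satisfies $\|\Theta\|_F^2\lesssim n$. We claim that the operator norm satisfies
\begin{equation}\label{eq:op}
\|\Theta\|_{\mathrm{op}}^2\lesssim\Delta .
\end{equation}
For vectors $x$ and $y$, write $x^\top\Theta y=\sum_i\sum_{P\cap K=\emptyset}a_i(P\cup K)x_Py_K$. In a nonzero term, $i\in P\cup K\subseteq N_i$. Since $\sum_{P\cap K=\emptyset}a_i(P\cup K)^2\lesssim1$, the terms with $i\in P$ contribute at most a constant times
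\[
\sum_i\Big(\sum_{P\ni i,\ |P|<L+D}x_P^2\Big)^{1/2}\Big(\sum_{K\subseteq N_i}y_K^2\Big)^{1/2}\le\sqrt{L+D}\,|x|\cdot\sqrt\Delta\,|y| .
\]
The terms with $i\in K$ are symmetric. This proves \eqref{eq:op}.

For a term of $E(S)$, put $P=A\cap S$, $P'=A'\cap S$ and $K=A\setminus S=A'\setminus S$. Then $P\cup P'=S$. Each $S$ has at most $3^D$ pairs $(P,P')$, and each pair determines $S$. So it suffices to bound the sum over $(P,P')\ne(\emptyset,\emptyset)$ of the squared contribution of $(P,P')$. We split that contribution into four cases.
\begin{itemize}
\item $K\ne\emptyset$ and $P,P'\ne\emptyset$. The contribution is at most $(\Theta\Theta^\top)_{PP'}$. Its squares sum to at most $\|\Theta\|_{\mathrm{op}}^2\|\Theta\|_F^2\lesssim\Delta n$.
\item $K\ne\emptyset$ and one of the two sets, say $P'$, is empty. The contribution is at most $(\Theta a)_P$, and $|\Theta a|^2\lesssim\Delta n$.
\item $K=\emptyset$ and $P\cap P'\ne\emptyset$. The contribution is at most $a(P)a(P')$. By \eqref{eq:a}, its squares sum to $O(\Delta n)$.
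\item $K=\emptyset$ and $P\cap P'=\emptyset$. The contribution is $\sum_{i\in P,\,j\in P'}M_{ij}a_i(P)a_j(P')$, which has a bounded number of terms. Its squares sum to $O(\sum_{i,j}M_{ij})=O(\Delta n)$.
\end{itemize}
Thus $\sum_SE(S)^2\lesssim\Delta n$. Since $\Delta\le\lambda$, the four steps prove the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
Write $\theta_t=\theta_t(F)$, so that $F=\sum_tX_t$ with $X_t=\theta_t\phi_t$. Let $Z_\varepsilon=\sum_t\varepsilon_t\theta_t^2$, which is the form (Q) of Proposition \ref{prop:key}.

Taking all $\varepsilon_t=1$ gives $Z_\varepsilon=V$, so $\Var V\lesssim m^2\lambda n$. Averaging the same bound over independent uniform signs $\varepsilon_t$ gives $\sum_t\Var(\theta_t^2)\lesssim m^2\lambda n$.

By Lemma \ref{lem:var}, $\E\theta_t^2\le\|\sum_{i\in I_t}\xi_i\|^2\lesssim m\Delta$ and $\sum_t\E\theta_t^2=\sigma^2\lesssim mn$. Hence
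\[
\sum_t\E X_t^4\lesssim\sum_t\Var(\theta_t^2)+\sum_t(\E\theta_t^2)^2\lesssim m^2\lambda n .
\]
The theorem follows from \eqref{eq:HB}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iff}}
\begin{proof}
If $m=O(1)$ and $\Delta=o(n)$, then $\lambda=o(n)$, and Theorem \ref{thm:main} gives (ii).

Conversely, suppose that $\Delta/n\to\delta>0$ along a subsequence. Choose $j$ with $|I_j|=\Delta$. Set $Y_i=1+T_j$ for $i\in I_j\setminus\{j\}$, and $Y_i=1$ otherwise. These outcomes are additive with zero direct effect, and $\sigma^2\asymp n$.

Given $T_j$, the variable $n\wh\tau_{HT}-w_j$ is a sum of independent, bounded, centered terms. So along the subsequence, $\sqrt{np(1-p)}\,\wh\tau_{HT}$ converges to the mixture $(1-p)N(0,1)+pN(0,1+3\delta)$. This law has kurtosis above three, so it is not normal.
\end{proof}

\subsection{Proof of Proposition \ref{prop:match}}
\begin{proof}
Let $\nu_h=\E n_h$, let $n_{ha}$ count the units with label $h$ and treatment $a$, and put $e_h=\wh c_h-c_h$. Since $H_i$ is independent of $T_i$, we have $\E n_{ha}\asymp\nu_h$.

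The sum $\sum_i\ind\{H_i=h,T_i=a\}(Y_i-\mu_{ha})$ has mean zero. By Lemma \ref{lem:var}, both this sum and $n_{ha}$ have variance $O(\Delta\nu_h)$. So the event $\Omega_h$ that $n_{ha}\ge\E n_{ha}/2$ for both $a$ fails with probability $O(\Delta/\nu_h)$. On $\Omega_h$, the error $|\bar Y_{ha}-\mu_{ha}|$ is at most a constant times the absolute value of that sum divided by $\nu_h$. Therefore
\begin{equation}\label{eq:e}
|e_h|\lesssim1,\qquad\|e_h\|^2\lesssim\Delta/\nu_h .
\end{equation}

The families $\xi_i=w_i(Y_i^*-c_{H_i})$ and $\zeta_i^h=w_i\ind\{H_i=h\}$ are admissible. By Lemma \ref{lem:var}, $U_h=\sum_i\zeta_i^h$ satisfies $\|U_h\|^2\lesssim m\nu_h$. By \eqref{eq:id},
\begin{equation}\label{eq:psi}
\wh\psi_i=\tau_i(\bT)+\xi_i-\sum_he_h\zeta_i^h .
\end{equation}

In a matched group, direct calculation gives $\sum_{i:H_i=h}\wh\psi_i=n_h(\bar Y_{h1}-\bar Y_{h0})$. So $|n\wh\tau_M-\sum_i\wh\psi_i|$ is at most a constant times the number of unmatched units. In an unmatched group, $\Omega_h$ fails and $n_h\le|U_h|$. By Cauchy--Schwarz, the expected number of unmatched units is $O(J\sqrt{m\Delta})$. The same bound holds for $\E\sum_h|e_hU_h|$ by \eqref{eq:e}. Thus
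\[
\E\Big|n(\wh\tau_M-\tau(\bT))-\sum_i\xi_i\Big|\lesssim J\sqrt{m\Delta}.
\]
Since $\Delta\le\sqrt{\lambda n}$, condition \eqref{eq:cond} makes this $o(\sigma_M)$. Now apply Theorem \ref{thm:main} to $\sum_i\xi_i$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ci}}
\begin{proof}
We keep the notation of the previous proof. Put $r=J^2m\sqrt{\lambda n}$, which is $o(\sigma_M^2)$ by \eqref{eq:cond}.

(a) Let $\psi_i=\tau_i(\bT)+\xi_i$. Since $\xi_i=\psi_i-\E[\psi_i\mid\bT_{-i}]$, Lemma \ref{lem:var} gives $\sigma_M^2\le m\sum_i\E\psi_i^2$. It also gives $\Var\sum_i\psi_i^2\lesssim\Delta n$ and $\|n_h\|\lesssim\nu_h+\sqrt{\Delta\nu_h}$. By \eqref{eq:e},
\[
\E\Big|\sum_i(\wh\psi_i^2-\psi_i^2)\Big|\lesssim\sum_h\E[n_h|e_h|]\lesssim\sum_h\sqrt{\Delta\nu_h}\le\sqrt{J\Delta n}.
\]
Hence $\wh V_0\ge\sigma_M^2-O_p(r)$.

(b) Let $g$ and $g'$ be admissible families. By \eqref{eq:support}, $\E[g_ig_j']=0$ unless $M_{ij}=1$. So $\E[g^\top Mg']=\E[(\sum_ig_i)(\sum_jg_j')]$. By Proposition \ref{prop:key} in case (W) and polarization, $g^\top Mg'$ has standard deviation $O(m\sqrt{\lambda n})$.

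Apply this to each term in the expansion of $\tilde\xi^\top M\tilde\xi$, where $\tilde\xi=\xi-\sum_he_h\zeta^h$. We have
\[
\E[\xi^\top M\xi]=\sigma_M^2,\qquad|\E[\xi^\top M\zeta^h]|\lesssim m\sqrt{n\nu_h},\qquad|\E[(\zeta^h)^\top M\zeta^{h'}]|\lesssim m\sqrt{\nu_h\nu_{h'}} .
\]
Together with \eqref{eq:e}, these give $\tilde\xi^\top M\tilde\xi=\sigma_M^2+O_p(r)$.

Let $\eta=\wh\tau_M-n^{-1}\sum_j\tau_j$. By Proposition \ref{prop:match}, $\eta=O_p(\sqrt{m/n})$. By \eqref{eq:psi},
\[
\wh V=(\tilde\xi+d-\eta\mathbf 1)^\top M(\tilde\xi+d-\eta\mathbf 1).
\]
For a fixed vector $y$, Lemma \ref{lem:var} and $|e_h|\lesssim1$ give $\|y^\top M\tilde\xi\|\lesssim J\sqrt m\,|My|$. Using $|Md|=O(\sqrt{\Delta n})$ and $|M\mathbf 1|\le\Delta\sqrt n$, we find
\begin{align*}
d^\top M\tilde\xi&=O_p(J\sqrt{m\Delta n}),&\eta\,\mathbf 1^\top M\tilde\xi&=O_p(Jm\Delta),\\
\eta\,\mathbf 1^\top Md&=O_p(\sqrt{m\Delta n}),&\eta^2\,\mathbf 1^\top M\mathbf 1&=O_p(m\Delta).
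\end{align*}
Each of these is $O_p(r)$. Therefore $\wh V=\sigma_M^2+d^\top Md+O_p(r)$.
\end{proof}

\end{document}
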